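# Random Order Parameters and Exact Learning Curves for Large Perceptrons with Structurally Biased Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the $N\to\infty$ limit of on-line perceptron learning from binary inputs with a fixed mean $a\in(0,1)$. The limit is a three-dimensional diffusion with explicit coefficients. Contrary to the existing theory, the standard order parameters $(Q,R)$ are random at every positive time, even for a given teacher and initial state. We then solve the long-time problem without approximation: $t^{1/3}E_g$ converges in law to a non-degenerate random variable. Its mean differs from the previously proposed prefactor by a factor $\kappa(a)$. This factor equals $1+\frac{\pi-3}{18}a^6+O(a^8)$ for weak bias and tends to zero logarithmically as $a\to1$.

## 1 Introduction

The statistical mechanics of on-line learning rests on self-averaging: in a large network, a few order parameters obey deterministic equations. For the perceptron rule with unbiased inputs, these equations give a generalisation error decaying as $t^{-1/3}$ [2,3]. Reents and Urbanczik [4] gave general conditions for self-averaging. More recent theorems cover stochastic gradient descent [5], anisotropic Gaussian inputs with bounded covariance [6], and non-Gaussian inputs whose means have bounded norm [7]. The exponent $1/3$ has also been derived for softmax classifiers with centred inputs [8].

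These results do not cover a structural bias, where each input component has an $O(1)$ mean and the mean vector has length of order $\sqrt N$. A single example then changes the overlap $S$ between student and bias by a finite amount. Sollich and Barber [9] studied input bias in linear networks. For the perceptron rule, the most complete theory we know of is that of Rae, Heimel and Coolen [1]. They identified three phases of learning and found the birth–death chain that governs $S$. Following a remark of Sollich, they also noted that a slow random walk is superposed on this chain. They concluded that $Q$ and $R$ remain deterministic. Replacing $S$ by its average, they obtained the approximation

$$E_g\simeq\rho(a)\,e^{-\lambda^2/3\sigma^2}\,t^{-1/3},\qquad \rho(a)=\Big[\frac{2}{3\pi^3\sigma^2}\Big]^{1/3},\tag{1}$$

where $\sigma^2=1-a^2$ and $\lambda$ is the teacher–bias overlap.

Here we show that the random walk must be kept as a further order parameter. It sets the position of the lattice on which $S$ jumps, and it moves on the same time scale as $Q$ and $R$. We prove convergence to the resulting diffusion (Theorem 1), which includes a drift term absent from [1]. We then find the exact law that replaces (1) (Theorem 2). The fluctuations of $S$ matter at leading order because they are comparable to the student's transverse component at all late times. Finally, we prove that $(Q,R)$ is not self-averaging for any bias at any positive time (Theorem 3).

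The general method is stochastic averaging [10]. Our control of individual weights follows the Gronwall strategy of [7].

## 2 Definitions

The inputs $\xi_k\in\{-1,1\}^N$ are independent, with independent components of mean $a\in(0,1)$. We write

$$\xi=A+v,\qquad A=a(1,\dots,1),\qquad Z=\textstyle\sum_iv_i,\qquad h=a^2 .$$

The teacher $B$ has unit length, and the student evolves according to

$$J_{k+1}=J_k+\epsilon_k\xi_k/N,\qquad \epsilon_k=\tfrac12[\operatorname{sgn}(B\cdot\xi_k)-\operatorname{sgn}(J_k\cdot\xi_k)],$$

with $\operatorname{sgn}0=1$. A constant learning rate can be absorbed into $J$. Time is $t=k/N$, and $E_g$ is the probability that $\epsilon\ne0$ on a fresh input. Our observables are $Q=J^2$, $R=J\cdot B$, $S=J\cdot A$, and

$$q=Q-R^2-\frac{S^2}{hN},\qquad u_k=S_0+\frac aN\sum_{l<k}\epsilon_lZ_l .$$

Since $\Delta S=\epsilon(h+aZ/N)$, we have $S_k\in u_k+h\mathbb Z$ exactly. We call $u$ the *offset* and regard it modulo $h$. Positive constants $c,C$ may change from line to line.

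The vectors $B$ and $J_0$ are random, independent of the examples, and satisfy three conditions.

1. In probability, $B\cdot A\to\lambda$, and $(q,R,u)$ at $k=0$ tends to a constant $(q_0,R_0,u_0)$ with $q_0>0$ and $R_0\ge0$. Also $|S_0|\le C\sqrt N$.
2. With probability tending to one, all components of $B$ and $J_0$ are at most $N^{-1/2}\log N$ in modulus.
3. Any $\lceil N/2\rceil$ components of $\sqrt NB$ have a joint density bounded by $C^N$, and likewise for $\sqrt NJ_0$.

For example, $B$ and $J_0$ may be drawn independently and uniformly, given their lengths and their overlaps with $A$. The strongly aligned start $S_0\propto\sqrt N$ of [1] is allowed.

Given $(q,R,S)$, put $D=S-\lambda R$ and introduce independent Gaussian fields

$$Y\sim\mathcal N(\lambda,\sigma^2),\qquad X\sim\mathcal N(D,\sigma^2q).$$

They represent $B\cdot\xi=Y$ and $J\cdot\xi=RY+X$. In this representation $Q=q+R^2$, and we define

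$$p_\pm=\Pr(\epsilon=\pm1),\qquad E=p_++p_-,\qquad \alpha=\frac S{\sigma\sqrt Q},\qquad\beta=\frac\lambda\sigma .$$

Brackets $\langle\cdots\rangle$ denote averages over one input or over these fields. The standard normal density is $\phi$, and $G$ is a standard normal variable. Gaussian integration by parts gives

$$\langle\epsilon(Y-\lambda)\rangle=\sigma\Big[\phi(\beta)-\frac{R\,\phi(\alpha)}{\sqrt Q}\Big],\qquad \langle\epsilon(X-D)\rangle=-\frac{\sigma q\,\phi(\alpha)}{\sqrt Q}.\tag{2}$$

## 3 From Microscopic to Macroscopic Laws

Fix $T$ and a small $q_->0$, to be chosen in Section 5. Consider steps $k\le TN$, stopping if $q<q_-$. Since $\epsilon J\cdot\xi\le0$, we have $\Delta Q\le1/N$, so $Q\le C$ throughout.

The drift of $u$ requires the $O(1)$ average of $\epsilon Z$, although $Z$ itself is of order $\sqrt N$. The central limit theorem is therefore insufficient. Appendix A proves the following.

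**Lemma 1.** *With probability tending to one, the vectors $x=B$ and $x=J_k$, for all the steps considered, satisfy $\|x\|_\infty\le d_N:=N^{-1/2}\log^2N$ and, uniformly,*

$$a\langle Z\operatorname{sgn}(x\cdot\xi)\rangle=2\alpha_x\phi(\alpha_x)+o(1)(1+|x\cdot A|),\qquad\alpha_x=\frac{x\cdot A}{\sigma|x|}.$$

We also stop if these properties fail. From now on we may condition on $B$ and $J_0$.

Let $\tilde J=J-SA/hN$. The exact increments are

$$\Delta R=\frac{\epsilon B\cdot\xi}N,\qquad\Delta u=\frac{a\epsilon Z}N,$$

$$\Delta q=\frac{2\epsilon\tilde J\cdot v}N+\frac{\epsilon^2(v^2-Z^2/N)}{N^2}-2R\,\Delta R-(\Delta R)^2 .$$

For bounded $S$, Lindeberg's theorem shows that $(B\cdot\xi,\,J\cdot\xi,\,Z/\sqrt N)$ is asymptotically Gaussian, with the last component independent of the first two. Their moments are bounded. Together with (2) and Lemma 1, this gives

$$\begin{aligned}
N\langle\Delta q\rangle&=\sigma^2E-2\sigma q\,\phi(\alpha)/\sqrt Q-2\lambda R\langle\epsilon\rangle+o(1),\\
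N\langle\Delta R\rangle&=\sigma[\phi(\beta)-R\,\phi(\alpha)/\sqrt Q]+\lambda\langle\epsilon\rangle+o(1),\\
N\langle\Delta u\rangle&=\beta\phi(\beta)-\alpha\phi(\alpha)+o(1),\\
N\langle(\Delta u)^2\rangle&=h\sigma^2E+o(1),
\end{aligned}\tag{3}$$

uniformly for bounded $S$. For arbitrary $S$ the left-hand sides are bounded, except that the third may contain an additional $o(1)|S|$. The quantities $\langle(\Delta q)^2\rangle$, $\langle(\Delta R)^2\rangle$ and $\langle(\Delta u)^4\rangle$ are all $O(N^{-2})$.

## 4 Phases I and II: Equilibration of the Bias Overlap

We have $|\Delta S|\le a$ and

$$\langle\Delta S\rangle=h[\Pr(J\cdot\xi<0)-\Pr(B\cdot\xi<0)]+O(N^{-1/2}).$$

The second probability converges to a number in $(0,1)$. Chebyshev's inequality and $Q\le C$ then give $\operatorname{sgn}(S)\langle\Delta S\rangle\le-c$ for $|S|\ge C$. For small $\gamma>0$ it follows that

$$\langle e^{\gamma|S+\Delta S|}\rangle\le(1-c)e^{\gamma|S|}+C .$$

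Iterating, and using $|S_k|\le C\sqrt N$ for the early steps, we obtain

$$\mathbb E\,e^{\gamma|S_k|}\le C\quad(k\ge C\sqrt N),\qquad \frac1N\sum_{k\le TN}\mathbb E|S_k|\le C.\tag{4}$$

Thus phase I ends within $O(\sqrt N)$ steps.

Next freeze $(q,R,u)$. The overlap becomes a chain on $u+h\mathbb Z$ that jumps by $\pm h$ with probabilities $p_\pm$. As in [1], its stationary law $P(S|q,R,u)$ is determined by

$$P(S+h)\,p_-(S+h)=P(S)\,p_+(S).\tag{5}$$

An overbar denotes an average over $P$. Stationarity of $D$ and $D^2$ gives

$$\overline{\langle\epsilon\rangle}=0,\qquad 2\,\overline{D\langle\epsilon\rangle}=-h\bar E.\tag{6}$$

As $S\to+\infty$, $p_+$ has Gaussian decay while $p_-\to\Pr(Y<0)>0$, and correspondingly as $S\to-\infty$. Both properties persist for $(q,R,u)$ in a small complex neighbourhood of a real point with $q>0$, since the continued Gaussian density is dominated by a real Gaussian. The series obtained from (5) therefore converge uniformly there. Hence $\bar E$, $\overline{\phi(\alpha)}$ and $\overline{\alpha\phi(\alpha)}$ are real analytic in $(q,R,u)$ and $h$-periodic in $u$.

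**Lemma 2.** *Let $g(q,R,S)$ be bounded and continuous, and write $g_k$ and $\bar g_k$ for the values of $g$ and $\bar g$ at step $k$. Up to the stopping time, $N^{-1}\sum_{k<tN}(g_k-\bar g_k)\to0$ in probability, uniformly in $t\le T$.*

*Proof.* Fix $L$. Over $L$ steps, $(q,R,u)$ changes by $o(1)$ in probability. Provided $S$ starts in a bounded set, its evolution converges in law to that of the frozen chain.

The frozen chain is irreducible, aperiodic and positive recurrent. Its total variation distance from $P$ after $L$ steps is continuous in $(q,R,S)$ and decreases to zero with $L$. By Dini's theorem this convergence is uniform on compact sets. With (4), and writing $\mathcal F_k$ for the history up to step $k$, we get

$$\lim_{L\to\infty}\limsup_{N\to\infty}\ \max_{C\sqrt N\le k\le TN}\mathbb E\big|\mathbb E[g_k|\mathcal F_{k-L}]-\bar g_{k-L}\big|=0.\tag{7}$$

The variables $g_k-\mathbb E[g_k|\mathcal F_{k-L}]$ split into $L$ bounded martingale-difference sequences. Their partial sums are therefore $o(N)$. ∎

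## 5 Phase III: A Macroscopic Diffusion

Averaging (3) with the help of (6) leads to

$$\begin{aligned}
dq&=\Big[\sigma^2\bar E-\frac{2\sigma q}{\sqrt Q}\,\overline{\phi(\alpha)}\Big]dt,\\
dR&=\sigma\Big[\phi(\beta)-\frac R{\sqrt Q}\,\overline{\phi(\alpha)}\Big]dt,\\
du&=\big[\beta\phi(\beta)-\overline{\alpha\phi(\alpha)}\big]dt+a\sigma\sqrt{\bar E}\,dW,
\end{aligned}\tag{8}$$

where $Q=q+R^2$ and $W$ is a Brownian motion. The drift of $u$ comes from correlations of relative order $N^{-1/2}$ between $Z$ and the two fields, which are dropped in [1].

**Lemma 3.** *Whatever the path of $u$, the first two equations of (8) keep $q$ in a fixed compact interval $I\subset(0,\infty)$, and $ct^{1/3}\le R\le Ct$ for $t\ge1$.*

*Proof.* By (2) and (6), $\dot R=\overline{\langle|\epsilon Y|\rangle}$. Hence $0\le\dot R\le C$ and $R\ge0$. It follows that $\epsilon X\le0$, and (2) and (6) also give

$$\dot q=\bar E-2\,\overline{\langle|\epsilon X|\rangle}.$$

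Given $X$, an error occurs when $Y$ lies between $0$ and $-X/R$. This has probability within constant factors of $\min(|X|/R,1)$. Moreover, $|X|\ge c\sqrt q$ with probability at least $1/2$, whatever $D$. Thus $E\ge c\sqrt{q/Q}$.

Since increasing functions of $|X|$ are positively correlated, we also have $\langle|\epsilon X|\rangle\ge c\sqrt q\,E$. Therefore

$$(c\sqrt q-Cq)/\sqrt Q\le\dot q\le(1-c\sqrt q)\bar E,$$

which confines $q$. Finally, $Y$ has a bounded density, so $\dot R\ge c\bar E^2\ge c/(1+R^2)$. ∎

The coefficients of (8) are smooth, so it has a unique global solution. We choose $q_-<\min I$.

**Theorem 1.** *As $N\to\infty$, the process $(q,R,u)_{\lfloor tN\rfloor}$ converges in law, for the topology of uniform convergence on bounded time intervals, to the solution of (8). At each fixed $t>0$ there is joint convergence with $(Q,S,E_g)$. In the limit, $Q=q+R^2$, the conditional law of $S$ is $P(\cdot|q,R,u)$, and $E_g=E(q,R,S)$.*

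*Proof.* The increment bounds following (3), together with (4), make the stopped processes tight, with continuous limits.

Expand a smooth function of $(q,R,u)$ to second order in one step. By (4), the errors in (3), including the term $o(1)|S|$, sum to $o(1)$. Lemma 2 replaces each coefficient by its average over $P$, and the terms in $\langle\epsilon\rangle$ vanish by (6). Every limit therefore solves the martingale problem for (8) up to the stopping time.

By Lemma 3 the limit never reaches $q_-$, so the stopping can be removed. The statement at fixed $t$ follows from (4), (7) and the central limit theorem. ∎

## 6 Asymptotics of the Generalisation Error

We now study (8) as $t\to\infty$. Let $f$ be the density of $Y$, and put

$$f_0=f(0)=\phi(\beta)/\sigma,\qquad s=\sigma\sqrt q,\qquad\chi=u-\lambda R .$$

Then $D\in\chi+h\mathbb Z$. With $X_\pm=\max(\pm X,0)$, define

$$\psi(D)=\langle X_+\rangle=\langle(D+sG)_+\rangle,\qquad\ell(D)=\psi(D)+\psi(-D)=\langle|X|\rangle,$$

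and note that $\psi(D)-\psi(-D)=D$. As $R\to\infty$,

$$Rp_\pm=\Big\langle\int_0^{X_\mp}f(\pm r/R)\,dr\Big\rangle\longrightarrow f_0\,\psi(\mp D).$$

For $q\in I$, $R\ge1$ and $D\ge0$ we have $Rp_+\le C\psi(-D)$ and $Rp_-\ge c$, and correspondingly for $D\le0$. Hence $P$ converges with all its moments, uniformly in $(q,\chi)$, to the law $P_\infty$ given by

$$P_\infty(D+h)\,\psi(D+h)=P_\infty(D)\,\psi(-D).\tag{9}$$

The long-time behaviour is governed by the function

$$m(q,\chi)=\sum_{D\in\chi+h\mathbb Z}P_\infty(D)\,\ell(D),$$

which is real analytic by the argument of Section 4. Stationarity gives, under $P_\infty$,

$$\bar D=0,\qquad\overline{D^2}=hm/2.\tag{10}$$

We have $\alpha=\beta+D/\sigma R+O((1+|D|)/R^2)$ and

$$R^2\langle|\epsilon Y|\rangle=\Big\langle\int_0^{|X|}r\,f(-r\operatorname{sgn}X/R)\,dr\Big\rangle .$$

Together with (10), these give the following limits, uniformly in $(q,\chi)$:

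$$\begin{aligned}
R\bar E&\to f_0m,&\qquad R\dot q&\to\sigma^2f_0(m-2q),\\
R^2\dot R&\to\tfrac12f_0(\sigma^2q+hm/2),&\qquad R\big[\beta\phi(\beta)-\overline{\alpha\phi(\alpha)}\big]&\to0 .
\end{aligned}\tag{11}$$

Change time by $d\tau=\sigma^2f_0\,dt/R$ for $t\ge1$. Lemma 3 ensures $\tau\to\infty$. The coefficients of the equations for $(q,\chi)$ then converge uniformly to those of

$$dq=(m-2q)\,d\tau,\qquad d\chi=a\sqrt m\,dW_\tau.\tag{12}$$

This system depends only on $a$. Appendix B establishes the two properties of $m$ that we need.

**Lemma 4.** *(i) The ratio $m(q,\chi)/q$ is strictly decreasing in $q$. (ii) For every $a$ and $q$, the function $\chi\mapsto m(q,\chi)$ is non-constant.*

From $\ell\ge\ell(0)$, Cauchy–Schwarz and (10),

$$\sqrt{2/\pi}\;s\le m,\qquad m^2\le s^2+hm/2.\tag{13}$$

Thus $m=2q$ has a unique root $q^*(\chi)$, which lies in $[\sigma^2/2\pi,\,1/4]$. We enlarge $I$ to contain this interval. Then (12) preserves the compact cylinder $I\times(\mathbb R/h\mathbb Z)$.

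**Lemma 5.** *The diffusion (12) has a unique invariant law $\mu$. It has a density and is supported on $\min q^*\le q\le\max q^*$. Convergence to $\mu$ is exponentially fast in total variation, uniformly on the cylinder.*

*Proof.* We use two classical results. First, a diffusion with smooth coefficients satisfying the parabolic Hörmander condition everywhere has a jointly smooth transition density [11]. Second, by the support theorem [12], a coordinate with non-vanishing noise coefficient has positive probability of staying uniformly close to any prescribed continuous path with the correct starting point.

Let $V_1=a\sqrt m\,\partial_\chi$. The $n$-fold bracket of $V_1$ with the drift has $q$-component $V_1^nm$. By analyticity and Lemma 4(ii), at each point this is non-zero for some $n\ge1$. Hörmander's condition therefore holds. By continuity of the density, the time-one transition laws from some neighbourhood $U$ of $(q^*(0),0)$ dominate a common non-zero measure.

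If $\chi$ is brought quickly to $0$ and held there, $q$ converges to $q^*(0)$, uniformly on $I$, by Lemma 4(i). So at a sufficiently large fixed time, $U$ has positive probability from every starting point. This probability is lower semicontinuous in the starting point, hence bounded below on the cylinder. Doeblin's condition follows.

The strip $\min q^*\le q\le\max q^*$ is invariant, so it carries $\mu$. ∎

Define

$$m_*=\int m\,d\mu=2\int q\,d\mu,\qquad\kappa(a)=(\pi m_*)^{2/3}.\tag{14}$$

The two integrals agree by stationarity of $q$. Let $\Xi=\ell(D)/m_*$, where $(q,\chi)$ is drawn from $\mu$ and then $D$ from $P_\infty$.

**Theorem 2.** *Let $E_g(t)$ be the limiting error of Theorem 1. As $t\to\infty$, almost surely $R\sim(\frac34f_0m_*t)^{1/3}$, and*

$$t^{1/3}E_g(t)\ \longrightarrow\ \kappa(a)\,\rho(a)\,e^{-\lambda^2/3\sigma^2}\;\Xi\tag{15}$$

*in law and in expectation. The variable $\Xi$ is non-degenerate, has mean one, and its law depends only on $a$. For all $a$ we have $\sigma^{4/3}\le\kappa(a)\le(\pi/2)^{2/3}$. Moreover,*

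$$\kappa(a)=1+\frac{\pi-3}{18}\,a^6+O(a^8)\quad(a\to0),\tag{16}$$

$$\kappa(a)\sim\Big[\frac\pi{\log(1/\sigma)}\Big]^{2/3}\quad(a\to1).\tag{17}$$

*Proof.* Let $\mathcal G$ be the generator of (12). For smooth $g$, Itô's formula, (11) and the martingale law of large numbers give $\tau^{-1}\int_0^\tau\mathcal Gg\,d\tau'\to0$ almost surely along the solution of (8). A probability measure that annihilates all $\mathcal Gg$ is invariant, by Echeverría's theorem [13]. Hence the occupation measure of $(q,\chi)$ converges almost surely to $\mu$.

By (11), $dR^2/d\tau=q+hm/2\sigma^2+o(1)$. With (14) and $\sigma^2+h=1$, this gives $R^2\sim m_*\tau/2\sigma^2$. Consequently

$$t\sim\frac1{\sigma^2f_0}\int_0^\tau R\,d\tau'\sim\frac{4R^3}{3f_0m_*}.$$

Now consider the window $[t-Lt^{1/3},t]$ with $L$ fixed. On it, $R/(\frac34f_0m_*t)^{1/3}\to1$ uniformly, almost surely. After a linear rescaling of time, the laws of $(q,\chi)$ on the window are tight. Every limit solves (12) for a duration proportional to $L$, starting somewhere in the cylinder. By Lemma 5, its final law is within $Ce^{-cL}$ of $\mu$. Letting $L\to\infty$ shows that $(q_t,\chi_t)$ converges in law to $\mu$.

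Since $RE\to f_0\ell(D)$, it follows that $t^{1/3}E_g$ converges in law to $\frac{}{}(4/3)^{1/3}(f_0m_*)^{2/3}\,\Xi$. This equals the right-hand side of (15). The expectations converge because $t^{1/3}\bar E$ is bounded, by Lemma 3 and (11).

The conditional mean of $\Xi$ given $(q,\chi)$ is $m/m_*$. It is non-constant under $\mu$, because $\mu$ has a density and the level sets of $m$ are null by Lemma 4(ii). The bounds on $\kappa$ follow from (14) and $q^*\in[\sigma^2/2\pi,1/4]$. Appendix C proves (16) and (17). ∎

Thus (1) has the correct exponent and the correct dependence on $\lambda$. Its prefactor is too small for every sufficiently weak bias, and too large by an unbounded factor as $a\to1$.

## 7 Absence of Self-Averaging

The deterministic closure in [1] is obtained by integrating out $S$, which gives a continuity equation for the law of $(Q,R)$. The velocity in that equation is a conditional average that depends on the solution itself, so the equation need not preserve point masses. In fact it does not.

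**Theorem 3.** *For every $a\in(0,1)$, every $\lambda$, every admissible initial state and every $t>0$, the limit $(Q_t,R_t)$ is not almost surely constant. In particular,*

$$\liminf_{N\to\infty}\big[\operatorname{Var}Q_{\lfloor tN\rfloor}+\operatorname{Var}R_{\lfloor tN\rfloor}\big]>0 .$$

*Proof.* Write the first two equations of (8) as $\dot x=b(x,u)$, with $x=(q,R)$. Suppose that $x_t$ is almost surely constant. By the support theorem, every continuous path of $u$ starting at $u_0$ produces the same endpoint. By approximation, so does every piecewise constant path.

Let $x^0$ be the trajectory for $u\equiv u_0$. For $0<r<t$, replace $u_0$ by an arbitrary $u'$ on $[r,r+\varepsilon]$. The endpoint changes by

$$\varepsilon\,\mathsf M\,[b(x^0_r,u')-b(x^0_r,u_0)]+o(\varepsilon),$$

where $\mathsf M$ is the invertible linearised flow from $r$ to $t$. Hence $b(x_r^0,u')=b(x_r^0,u_0)$ for all $r<t$. Both $b$ and $x^0$ are real analytic, so this identity extends to all $r>0$.

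Along $x^0$ we have $q\in I$ and $R\to\infty$, by Lemma 3. The limit of $R\dot q$ in (11) then forces

$$\max_\chi m(q_r^0,\chi)-\min_\chi m(q_r^0,\chi)\to0\qquad(r\to\infty).$$

By Lemma 4(ii), this difference is bounded below on the compact interval $I$, a contradiction. ∎

## 8 Discussion

With a structural bias, the macroscopic state of the perceptron consists of $Q$, $R$ and a diffusing lattice offset. The offset makes the standard order parameters random even for a fixed teacher and initial state. It also keeps $t^{1/3}E_g$ random at arbitrarily late times, even after the rapid jumps of $S$ have been averaged out.

The coefficient in (16) is only about $0.008$. This is consistent with the good agreement between (1) and the simulations reported in [1]. The correction becomes large only for strong bias, and then only logarithmically.

Our long-time statements take $N\to\infty$ first, as in [1]. At intermediate bias, $\kappa(a)$ is specified exactly by (9), (12) and (14), but we have no closed form for it. The offset mechanism relies on updates of a fixed size along the bias direction, and rules such as AdaTron would need a separate analysis.

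## Appendix A: Proof of Lemma 1

**Size of the weights.** We have exactly

$$J_{k,i}=J_{0,i}+\frac{S_k-u_k}{aN}+\frac1N\sum_{l<k}\epsilon_lv_{l,i}.$$

Here $|S_k|\le C\sqrt N$ and $\mathbb E\max_k|u_k-S_0|\le C\sqrt N$. So the middle term is $O(N^{-1/2}\log N)$ with high probability.

For any vector $x$, averaging first over $\xi_i$ and then applying the Berry–Esseen theorem gives

$$|\langle v_i\operatorname{sgn}(x\cdot\xi)\rangle|\le\Pr\Big(\Big|\sum_{j\ne i}x_j\xi_j\Big|\le|x_i|\Big)\le\frac{C\|x\|_\infty}{|x|}.$$

Hence $|\langle\epsilon v_i\rangle|\le C(\|J\|_\infty+\|B\|_\infty)$ before stopping. By Azuma's inequality, with high probability the martingale parts of all $N$ sums stay below $N^{-1/2}\log N$. Gronwall's inequality yields $\|J_k\|_\infty\le CN^{-1/2}\log N\le d_N$.

**Absence of lattice structure.** We claim that, with high probability, $x=B$ and all $x=J_k$ satisfy

$$\sum_i\sin^2(\omega x_i)\ge\sqrt N\qquad\text{for }1/d_N\le\omega\le N^{0.6}.\tag{18}$$

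Condition on the examples. Each $J_k$ equals $J_0$ plus one of at most $3^{TN+1}$ fixed vectors, one for each possible string of values of $\epsilon$.

Fix such a vector and $\omega$. If the sum in (18) is below $2\sqrt N$, then at least $\lceil N/2\rceil$ indices have $|\sin(\omega x_i)|\le3N^{-1/4}$. For each such index, this confines $\sqrt NJ_{0,i}\in[-\log N,\log N]$ to a set of measure at most $CN^{-1/4}\log^2N$. By condition 3, the probability of this event is at most

$$2^NC^N(CN^{-1/4}\log^2N)^{N/2}\le e^{-cN\log N}.$$

Now take a union bound over the strings and over a grid of values of $\omega$ with mesh $1/N$. The sum in (18) has $\omega$-derivative $O(N)$, so the claim follows. The argument for $B$ is the same without the strings.

**Fourier inversion.** Let $c\le|x|\le C$ and $\|x\|_\infty\le d_N$, and assume (18). Write $S=x\cdot A$ and $Q=x^2$. The characteristic function $\Phi(\omega)=\langle e^{i\omega x\cdot v}\rangle$ satisfies

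$$|\Phi|^2=\prod_j\big(1-\sigma^2\sin^2\omega x_j\big).$$

Thus $|\Phi|\le e^{-c\omega^2}$ for $|\omega|\le1/d_N$, and $|\Phi|\le e^{-c\sqrt N}$ for $1/d_N\le|\omega|\le N^{0.6}$. Direct calculation gives

$$\begin{aligned}
\Psi(\omega):=\langle Ze^{i\omega x\cdot v}\rangle&=\Phi(\omega)\sum_j\frac{i\sigma^2\sin\omega x_j}{\cos\omega x_j+ia\sin\omega x_j}\\
&=\Phi(\omega)\Big[\frac{i\sigma^2\omega S}a+a\sigma^2\omega^2Q+O(d_N|\omega|^3)\Big].
\end{aligned}$$

Put $\varepsilon=N^{-0.55}$ and let $G$ be independent of $\xi$. Then

$$\langle Z\operatorname{sgn}(x\cdot\xi+\varepsilon G)\rangle=\frac1\pi\int\frac{e^{i\omega S}\Psi(\omega)}{i\omega}\,e^{-\varepsilon^2\omega^2/2}\,d\omega .$$

The range $|\omega|>1/d_N$ contributes $o(1)$. On the remaining range, dominated convergence allows us to replace $\Phi$ by $e^{-\sigma^2Q\omega^2/2}$, with error $o(1)(1+|S|)$. If $\varphi$ denotes the density of $\mathcal N(0,\sigma^2Q)$, the result is

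$$\frac{2\sigma^2S}a\varphi(S)-2a\sigma^2Q\,\varphi'(S)=\frac2aS\varphi(S)=\frac2a\alpha_x\phi(\alpha_x).$$

It remains to remove the smoothing. Esseen's concentration inequality [14] gives

$$\Pr(|x\cdot\xi|\le r)\le Cr\int_{|\omega|\le1/r}|\Phi|\,d\omega\le Cr\qquad(r\ge N^{-0.6}).$$

Except with superpolynomially small probability, $|G|\le\log N$ and $|Z|\le\sqrt N\log N$. The smoothing error is therefore $O(\varepsilon\sqrt N\log^2N)=o(1)$. ∎

## Appendix B: Proof of Lemma 4

Write $x=D/s$ and $K(x)=\operatorname{erf}(x/\sqrt2)$. Then

$$\psi=s\phi(x)M(x),\qquad M(x)=\int_0^\infty re^{xr-r^2/2}dr,\qquad\ell=s[xK(x)+2\phi(x)].$$

Let $F(e)=P_\infty(D)\psi(-D)$ be the stationary flux across the edge $e=\{D,D+h\}$. By (9), $P_\infty(D)\ell(D)$ is the sum of the fluxes on the two edges adjacent to $D$. In particular, $m=2\sum_eF(e)$.

**(i) Monotonicity.** Put $g(D)=(s^2+D^2)/\ell(D)$, and let $\hat g(e)$ be its mean over the two endpoints of $e$. By (10),

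$$\frac{s^2}m+\frac h2=\frac{\sum_e\hat g(e)F(e)}{\sum_eF(e)}.\tag{19}$$

The function $w(x)=xK(x)+(1-x^2)\phi(x)$ is positive, since $xK(x)\ge2x^2\phi(x)$. We have $\partial_sg=2s^2w/\ell^2>0$. Also, $\partial_Dg$ has the sign of $2x(xK+2\phi)-(1+x^2)K$, which vanishes at $0$ and has derivative $2w$. So $g$ increases with both $s$ and $|D|$.

In (19) we may normalise the flux to equal one on an edge $e_0$ containing the origin. Moving outwards across a site $D$ multiplies the flux by $\psi(-|D|)/\psi(|D|)$. Since $\partial_s\psi=\phi(x)$, the logarithmic $s$-derivative of this factor is

$$\nu(|D|)=\frac1s\Big[\frac1{M(-|x|)}-\frac1{M(|x|)}\Big].$$

It is non-negative and increasing in $|D|$, because $M$ is positive and increasing.

Number the sites by increasing modulus $d_1\le d_2\le\cdots$, alternating between the two sides of $e_0$. The edge $e_0$ joins sites 1 and 2. For $j\ge1$, let $e_j$ be the edge joining sites $j$ and $j+2$. Both $\hat g(e_j)$ and

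$$\partial_s\log F(e_j)=\nu(d_j)+\nu(d_{j-2})+\cdots$$

are non-decreasing in $j\ge0$, the latter being zero for $j=0$. Their covariance under the weights $F$ is therefore non-negative. The $s$-derivative of (19) is this covariance plus the mean of $\partial_s\hat g$, so it is positive.

**(ii) Dependence on the offset.** By scaling, take $s=1$ with arbitrary spacing $h>0$. For complex $\chi$, set $D_j=\chi+jh$ and define

$$F_0=1,\qquad\frac{F_j}{F_{j-1}}=\frac{\psi(-D_j)}{\psi(D_j)},\qquad P_j=\frac{F_{j-1}}{\psi(D_j)}=\frac{F_j}{\psi(-D_j)}.$$

For real $\chi$ we have $m=2\sum F_j/\sum P_j$.

In the half-plane $\operatorname{Re}z\le0$, we have $|M(z)|\le1$, and integration by parts gives $M(z)=z^{-2}+O(|z|^{-3})$. Together with $\psi(D)=D+\psi(-D)$, the first bound shows that both series define meromorphic functions of $\chi$. If $m$ were constant, the identity $m\sum P_j=2\sum F_j$ would therefore hold in the complex plane, away from poles.

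Take $\chi=i(n+\frac12)h$ with $n$ large. Then

$$|\phi(D_j)|=(2\pi)^{-1/2}\exp\big\{\tfrac12h^2[(n+\tfrac12)^2-j^2]\big\}.$$

- For $|j|\le n$, both $|\psi(\pm D_j)|$ exceed $e^{cn}$, and their ratio is $1+O(e^{-cn})$.
- For $j>n$, we have $|\psi(-D_j)|\le e^{-cj}$ and $|\psi(D_j)|\ge cn$.
- For $j<-n$, the same holds with $D_j$ and $-D_j$ exchanged and $j$ replaced by $|j|$.

Hence $\sum F_j=2n+2+o(1)$, whereas $\sum P_j=O(1/n)$. This contradicts the identity. ∎

## Appendix C: Weak and Strong Bias

**Weak bias.** Measure $D$, $\ell$ and $m$ in units of $s$, so that the lattice spacing is $\delta=h/s$. Let $\mu_n=\overline{D^n}$ under $P_\infty$. Stationarity of $D^{2n}$ gives

$$\sum_{j\text{ odd}}\binom{2n}j\delta^j\mu_{2n-j+1}=\sum_{j\ge2\text{ even}}\binom{2n}j\delta^j\,\overline{\ell D^{2n-j}}.\tag{20}$$

Since $\ell\le1+D^2$, induction gives $\mu_{2n}=O(\delta^n)$, uniformly in $\chi$. With $\ell_0=\sqrt{2/\pi}$,

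$$\ell=\ell_0\Big(1+\frac{D^2}2-\frac{D^4}{24}+\frac{D^6}{240}\Big)+O(D^8).$$

The cases $n=1,2,3$ of (20) now yield

$$\mu_2=\tfrac12\delta m,\qquad\mu_6=15\mu_2^3+O(\delta^4),$$

$$\mu_4-3\mu_2^2=\tfrac32\delta\operatorname{Cov}(\ell,D^2)-\tfrac14\delta^3m=-\frac{\pi-3}{4\pi}\,\ell_0\delta^3+O(\delta^4).$$

In the last step we used $\operatorname{Cov}(\ell,D^2)=\ell_0\mu_2^2+O(\delta^3)$. Averaging the expansion of $\ell$ gives

$$m=\ell_0\sqrt{1+\mu_2}\,\Big[1-\frac{\mu_4-3\mu_2^2}{24}+O(\delta^4)\Big].$$

In the original units, this reads

$$m^2=\frac2\pi\Big(\sigma^2q+\frac{hm}2\Big)\Big[1+\frac{\pi-3}{48\pi}\,\ell_0\delta^3+O(\delta^4)\Big].$$

At $q=q^*(\chi)$ we have $m=2q$ and $\delta=O(a^2)$, and the middle factor equals $m/2$. Hence $\pi m=1+O(a^6)$, which in turn gives $\delta=\sqrt{2\pi}\,a^2(1+O(a^2))$. Therefore

$$2\pi q^*(\chi)=1+\frac{\pi-3}{12}a^6+O(a^8)$$

uniformly in $\chi$. Lemma 5 and (14) now give (16).

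**Strong bias.** Put $\vartheta=\chi/h\in[0,1)$, $b(\vartheta)=2h\vartheta(1-\vartheta)$ and $\Lambda=\log(1/\sigma)$. We first show that, on the support of $\mu$,

$$b(\vartheta)\le m\le b(\vartheta)+\sigma.\tag{21}$$

The function $|D|-b(\vartheta)-(2\vartheta-1)D$ vanishes at the two central sites $h\vartheta$ and $h(\vartheta-1)$. At all other sites it lies in $[0,2|D|]$. For $D\ge0$, equation (9) gives

$$(D+h)P_\infty(D+h)\le\psi(0)P_\infty(D),$$

and a symmetric bound holds for $D<0$. So the non-central sites contribute at most $\psi(0)$ to $\overline{|D|}$. Now use $\bar D=0$, the bounds $|D|\le\ell\le|D|+2\psi(0)$, and $4\psi(0)\le2s\le\sigma$. This proves (21).

Change time in (12) by $dr=m\,d\tau$. Then $\vartheta$ is a Brownian motion on the unit circle with variance rate $1/h$, and

$$dq/dr=1-2q/m .$$

The stationary law becomes $m\mu/m_*$. In this stationary process $\vartheta$ is uniform, and $1/m_*=\mathbb E[1/m]$. By (21),

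$$\frac1{m_*}\ge\int_0^1\frac{d\vartheta}{b(\vartheta)+\sigma}=\Lambda+O(1).$$

For the upper bound, (13) and (21) give

$$1/m\le V(\vartheta):=\min\{1/b(\vartheta),\,\pi/\sigma^2\},\qquad\int_0^1V\,d\vartheta\le C\Lambda .$$

Integrating the equation for $q$ over the preceding time interval of length $r$ gives

$$q(0)\ge r\exp\Big(-2\int_{-r}^0V(\vartheta_{r'})\,dr'\Big).$$

Conditionally on $\vartheta_0$, the reversed path is again a Brownian motion. Its density at time $r'\le1$ is at most $C/\sqrt{r'}$. Taking $r=\Lambda^{-2}$, we obtain

$$\mathbb E[\log(1/q)\mid\vartheta]\le\log(1/r)+C\Lambda\sqrt r\le C\log\Lambda .$$

Fix $\varepsilon\in(0,1)$. Since $q\le1/4$, Markov's inequality gives

$$\Pr(q<\sigma^{2\varepsilon}\mid\vartheta)\le\frac{C\log\Lambda}{\varepsilon\Lambda}.$$

On this event we use $1/m\le V$. On its complement, (13) gives $m\ge c\sigma^{1+\varepsilon}$. Hence

$$\frac1{m_*}\le\int_0^1\min\Big\{\frac1{b(\vartheta)},\frac C{\sigma^{1+\varepsilon}}\Big\}d\vartheta+\frac{C\log\Lambda}\varepsilon\le(1+\varepsilon)\Lambda+\frac{C\log\Lambda}\varepsilon .$$

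Thus $m_*\sim1/\Lambda$, which proves (17). ∎

## References

1. H. C. Rae, J. A. F. Heimel and A. C. C. Coolen, *Non-deterministic learning dynamics in large neural networks due to structural data bias*, arXiv:cond-mat/0007232 (2000).
2. M. Biehl and P. Riegler, *On-line learning with a perceptron*, Europhys. Lett. **28** (1994) 525.
3. N. Barkai, H. S. Seung and H. Sompolinsky, *On-line learning of dichotomies*, Advances in Neural Information Processing Systems **7** (1994) 303.
4. G. Reents and R. Urbanczik, *Self-averaging and on-line learning*, arXiv:cond-mat/9805339 (1998).
5. G. Ben Arous, R. Gheissari and A. Jagannath, *High-dimensional limit theorems for SGD: effective dynamics and critical scaling*, arXiv:2206.04030.
6. E. Collins-Woodfin, C. Paquette, E. Paquette and I. Seroussi, *Hitting the high-dimensional notes: an ODE for SGD learning dynamics on GLMs and multi-index models*, arXiv:2308.08977.
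7. R. Gheissari and A. Jagannath, *Universality of high-dimensional scaling limits of stochastic gradient descent*, arXiv:2512.13634.
8. M. Kühn, Y. Thelge and B. Rosenow, *A boundary-layer mechanism for one-third scaling in online softmax classification*, arXiv:2605.22341.
9. P. Sollich and D. Barber, *Online learning from finite training sets and robustness to input bias*, Neural Computation **10** (1998) 2201.
10. T. G. Kurtz, *Averaging for martingale problems and stochastic approximation*, in Applied Stochastic Analysis (Springer, 1992).
11. K. Ichihara and H. Kunita, *A classification of the second order degenerate elliptic operators and its probabilistic characterization*, Z. Wahrsch. verw. Gebiete **30** (1974) 235.
12. D. W. Stroock and S. R. S. Varadhan, *On the support of diffusion processes with applications to the strong maximum principle*, Proc. Sixth Berkeley Symposium, vol. III (1972) 333.
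13. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Theorem 4.9.17.
14. C.-G. Esseen, *On the Kolmogorov–Rogozin inequality for the concentration function*, Z. Wahrsch. verw. Gebiete **5** (1966) 210.
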